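\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Large deviations under optimal integrability]
{Quenched large deviations for random walk in random environment with holding times under optimal integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a nearest neighbor walk on $\Z^d$ whose transition probabilities and holding time laws form an elliptic random environment. If the environment is i.i.d., or has finite range of dependence, we prove a quenched large deviation principle for the position with no moment or nestling condition. For stationary ergodic environments no condition is needed when $d=1$. When $d\ge2$ it is enough that the cost of a single step lies in the Lorentz space $L^{d-1,1}$, the upper bound being restricted to compact sets if the Lyapunov exponent degenerates. Counterexamples show that this integrability condition is optimal, already for the discrete time walk. The rate function is the Legendre transform of the Lyapunov exponents, continued to negative values of the parameter.
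\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the quenched large deviation principle (LDP) for random walk in random environment with holding times. Dembo, Gantert and Zeitouni~\cite{DGZ04} proved it for $d=1$, under uniform ellipticity and a positive lower bound on the holding times. Fukushima and Kubota~\cite{FK14} proved it for i.i.d.\ environments in every dimension. They require that the transition probabilities be independent of the holding time laws, that the logarithms of the former and the means of the latter have $d$ moments, and that the walk be nestling. We remove all these requirements. We also go beyond i.i.d.\ environments and find the exact integrability condition under which the LDP holds in the stationary ergodic class. To our knowledge, both results are new even when all holding times equal one.

Let us define the model. Let $\mathcal P_1$ be the set of probability vectors on $\{e\in\Z^d:|e|=1\}$ with strictly positive entries, and $\mathcal P_2$ the set of Borel probability measures on $(0,\infty)$. An \emph{environment} is an element $(\omega(x,\cdot),\sigma_x)_{x\in\Z^d}$ of $(\mathcal P_1\times\mathcal P_2)^{\Z^d}$. Its law $\P$ is always stationary and ergodic under the group of lattice shifts. No relation between $\omega$ and $\sigma$ is imposed. Given the environment, let $(X_n,S_n)_{n\ge0}$ be the Markov chain with $S_0=0$ which moves from $(y,s)$ to $(y+e,s+s')$ with probability $\omega(y,e)\sigma_y(ds')$. We write $P^x$ for its law when $X_0=x$, and $E^x$ and $\E$ for the expectations under $P^x$ and $\P$. The \emph{random walk in random environment with holding times} is
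\[
Z_t:=X_n\quad\text{for }S_n\le t<S_{n+1},
\]
and $Z_t$ is sent to a cemetery for $t\ge\sup_nS_n$. When $\sigma_x\equiv\delta_1$, this is the usual discrete time random walk in random environment (RWRE). For $\lambda\in\R$, put
\[
\theta_\lambda(x):=-\log\int e^{-\lambda s}\sigma_x(ds),\qquad
w(x):=-\log\min_{|e|=1}\omega(x,e)+\theta_1(x).
\]
The finite random variable $w(x)$ measures the cost of one step from $x$. By Jensen's inequality, $\theta_1(x)$ is at most the mean holding time at $x$.

\begin{assum}\label{ass}
We have $d\ge2$, and \emph{at least one} of the following holds.
\begin{enumerate}
\item The environment has finite range of dependence: for some $\ell\in\N$, its restrictions to any two sets at distance greater than $\ell$ are independent.
\item $w(0)\in L^{d-1,1}(\P)$, that is, $\int_0^\infty\P(w(0)>s)^{1/(d-1)}\,ds<\infty$.
\end{enumerate}
\end{assum}

Condition (1) covers every i.i.d.\ environment. Condition (2) holds if $w(0)\in L^p(\P)$ for some $p>d-1$, and for $d=2$ it just says that $\E[w(0)]<\infty$.

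Let $H^X(y):=\inf\{n\ge0:X_n=y\}$, and let $H^Z(y)$ be the first time at which $Z$ visits $y$. For $\lambda\in\R$, define
\begin{gather*}
e_\lambda(x,y):=E^x\bigl[e^{-\lambda H^Z(y)}\1_{\{H^Z(y)<\infty\}}\bigr],\qquad a_\lambda(x,y):=-\log e_\lambda(x,y),\\
G_\lambda(x,y):=\sum_{n\ge0}E^x\bigl[e^{-\lambda S_n}\1_{\{X_n=y\}}\bigr],\qquad
\lambda_*:=\inf\{\lambda:G_\lambda(0,0)<\infty\ \P\text{-a.s.}\}.
\end{gather*}
We shall see that $-\infty<\lambda_*\le0$. Throughout, $\bar\lambda:=\max(1,\lambda)$.

\begin{theorem}\label{thm:lyap}
Let Assumption~\ref{ass} hold. For each $\lambda>\lambda_*$ there is a nonrandom, positively homogeneous and subadditive function $\alpha_\lambda:\R^d\to\R$ such that for all $x\in\Z^d$,
\[
\lim_{n\to\infty}\frac1n\,a_\lambda(0,nx)=\alpha_\lambda(x)\quad\text{in probability}.
\]
It is concave and nondecreasing in $\lambda$, and $|\alpha_\lambda(x)|\le c_0\bar\lambda|x|$ for a constant $c_0$. Under Assumption~\ref{ass}-(1), and also whenever $\theta_1(0)$ is bounded away from zero,
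\begin{equation}\label{eq:nondeg}
\alpha_1(x)>0\quad\text{for all }x\ne0.
\end{equation}
\end{theorem}

Under our hypotheses the usual shape theorem, with convergence that is uniform over all distant sites, is false in general. The next theorem is a substitute for it. A set $\Sigma\subset\Z^d$ \emph{separates $A$ from infinity} if every unbounded nearest neighbor path starting in $A$ meets $\Sigma$, possibly at its starting point.

\begin{theorem}\label{thm:shape}
Let Assumption~\ref{ass} hold and let $\lambda>\lambda_*$. The following holds $\P$-a.s. For every $x\in\R^d$ and $\delta>0$ there is $\epsilon\in(0,\delta)$ such that, for all large $t$, some set $\Sigma_t\subset\Z^d\cap tB(x,\delta)$ separates $tB(x,\epsilon)$ from infinity and satisfies
\[
\max_{u\in\Sigma_t}\bigl|\log G_\lambda(0,u)+t\alpha_\lambda(x)\bigr|\le\delta t.
\]
\end{theorem}

We can now state the main result.

\begin{theorem}\label{thm:main}
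Let Assumption~\ref{ass} hold and put
\[
I(x):=\sup_{\lambda>\lambda_*}(\alpha_\lambda(x)-\lambda).
\]
Then the following bounds hold $\P$-a.s.
\begin{itemize}
\item Upper bound: for every compact $A\subset\R^d$,
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac1t\log P^0(Z_t\in tA)\le-\inf_{x\in A}I(x).
\end{equation}
\item Lower bound: for every open $B\subset\R^d$,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac1t\log P^0(Z_t\in tB)\ge-\inf_{x\in B}I(x).
\end{equation}
\end{itemize}
The function $I$ has compact level sets if and only if \eqref{eq:nondeg} holds. In that case the walk does not explode, and \eqref{eq:upper} holds for all closed sets. This applies in particular under Assumption~\ref{ass}-(1), and to the discrete time RWRE under Assumption~\ref{ass}-(2).
\end{theorem}

In one dimension nothing needs to be assumed.

\begin{theorem}\label{thm:one}
Let $d=1$. Then $\P$-a.s., \eqref{eq:upper} holds for all closed sets and \eqref{eq:lower} for all open sets, with the nonrandom convex rate function \eqref{eq:I1}, which has compact level sets.
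\end{theorem}

Finally, Assumption~\ref{ass}-(2) cannot be replaced by any weaker bound on the tail of $w(0)$.

\begin{theorem}\label{thm:sharp}
Let $d\ge2$, and let $\xi\ge0$ be a finite random variable with $\int_0^\infty\mathrm{Prob}(\xi>s)^{1/(d-1)}ds=\infty$. There are a stationary ergodic environment and a constant $C$ such that
\[
\P(w(0)>C+s)\le\mathrm{Prob}(\xi>s)\quad\text{for all }s\ge0,
\]
and such that $\P$-a.s.\ no function $I:\R^d\to[0,\infty]$ satisfies both \eqref{eq:upper} for all compact sets and \eqref{eq:lower} for all open sets. One can take either $\sigma_x\equiv\delta_1$ or $\omega\equiv1/(2d)$.
\end{theorem}

For $d\ge3$, the tail $(s\log s)^{1-d}$ shows that $w(0)\in L^{d-1}(\P)$ is not sufficient. We point out two limits of our results. We do not treat non-elliptic environments, where the origin may lie in a finite trap and the statement itself has to change. Also, when \eqref{eq:nondeg} fails we make no claim about unbounded closed sets.

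\subsection{Comments on the proof}
For the multidimensional RWRE, the quenched LDP was first proved by Zerner~\cite{Zer98}, following Sznitman~\cite{Szn94}, for nestling i.i.d.\ environments with $w(0)\in L^d$. Varadhan~\cite{Var03} treated uniformly elliptic ergodic environments, and Rosenbluth~\cite{Ros06} ergodic ones with $w(0)\in L^p$ for some $p>d$. See \cite{Yil09,RAS11} for higher level LDPs, and \cite{CDRRS13} for uniformly elliptic Markovian walks in continuous time. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz~\cite{RASY13,RAS14} work with a class $\mathcal L$ that trades moments against mixing. It is also used in the shape theorem of~\cite{JNR22}. Membership in $\mathcal L$ forces $\max_{|x|\le n}w(x)=o(n)$, so for i.i.d.\ environments it still requires $d$ moments. Our proof covers this class too (Remark~\ref{rem:L}), and our formula reduces to that of~\cite{FK14} under the hypotheses made there (Remark~\ref{rem:nest}). For simple random walk in a nonnegative i.i.d.\ potential, an LDP without moment conditions is due to Mourrat~\cite{Mou12}.

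We now outline the argument. The upper bound does not require an estimate at every site, but only on a surface around the target. For $\lambda>0$ we use that the walk crosses the surface before time $t$. For $\lambda\le0$ we use that it must cross the surface again after time $t$, and that this costs nothing because the walk is not killed. A surface has dimension $d-1$, which explains the exponent in Assumption~\ref{ass}-(2). Gaining a dimension by a Sobolev inequality on a well chosen sphere is an idea we take from Bella and Sch\"affner~\cite{BS20}, who applied it to random conductances. The role of Lorentz spaces as endpoints is known from Stein's embedding theorem~\cite{Ste81} and from Boivin's shape theorem~\cite{Boi90}. Under Assumption~\ref{ass}-(1) we bypass costly sites by means of the shells of Cox and Durrett~\cite{CD81} and Kesten~\cite{Kes86}, an approach also followed in~\cite{Mou12}.

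For the lower bound, we cut the trajectory into blocks of fixed length and truncate each block, as in the proof of Cram\'er's theorem. The resulting exponents are finite and differentiable on the whole line. As the truncation is removed, they tend to $-\infty$ for $\lambda<\lambda_*$. Hence neither the differentiability of $\alpha_\lambda$ nor a construction of traps from the nestling property is needed. Passage time transforms with a parameter running down to a critical value appear for $d=1$ in~\cite{CGZ00,DGZ04}, and have a counterpart in the metric problem of homogenization theory~\cite{AT14}.

\subsection{Notation}
We write $|x|$ and $|x|_\infty$ for the $\ell^1$- and $\ell^\infty$-norms, $B(x,r)$ for the open $\ell^1$-ball in $\R^d$, and $[x]$ for a lattice point nearest to $x$. The canonical basis is $\be_1,\dots,\be_d$. Paths and connectedness refer to nearest neighbor adjacency. Two sites are $*$-adjacent if their $\ell^\infty$-distance is one. The letter $C$ denotes constants that depend only on $d$ and $\P$ and may change from line to line.

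\section{Lyapunov exponents}

In this section we prove Theorem~\ref{thm:lyap}. Give a path $\gamma=(x_0,\dots,x_n)$ the weight
\[
Q_\lambda(\gamma):=\prod_{i=0}^{n-1}\omega(x_i,x_{i+1}-x_i)\,e^{-\theta_\lambda(x_i)}\in(0,\infty].
\]
Then $G_\lambda(x,y)$ is the total weight of the paths from $x$ to $y$, and $e_\lambda(x,y)$ is the total weight of those which visit $y$ only at their end. Monotonicity in $\lambda$ and Jensen's inequality give
\begin{equation}\label{eq:jensen}
\theta_\lambda(x)\le\bar\lambda\theta_1(x),\qquad a_\lambda(x,y)\le\bar\lambda a_1(x,y).
\end{equation}
The first lemma holds for all $d\ge1$ and does not use Assumption~\ref{ass}.

\begin{lemma}\label{lem:basic}
We have $-\infty<\lambda_*\le0$. If $\lambda>\lambda_*$, then $\P$-a.s.\ $G_\lambda$ and $a_\lambda$ are finite, and for all $x,y,z\in\Z^d$,
\begin{equation}\label{eq:triangle}
G_\lambda(x,y)=e_\lambda(x,y)G_\lambda(y,y),\qquad a_\lambda(x,y)\le a_\lambda(x,z)+a_\lambda(z,y).
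\end{equation}
If $\lambda<\lambda_*$, then $\P$-a.s.\ $e_\lambda(x,y)=\infty$ for all $x\ne y$.
\end{lemma}

\begin{proof}
Call a path from $0$ to $0$ of positive length an excursion if it does not visit $0$ in between. Let $\kappa_\lambda$ be the total weight of the excursions, so that $G_\lambda(0,0)=\sum_{n\ge0}\kappa_\lambda^n$. For $\lambda>0$ we have $\kappa_\lambda\le e^{-\theta_\lambda(0)}<1$, while $\kappa_\lambda\to\infty$ as $\lambda\to-\infty$. This proves the first assertion.

Let $\lambda>\lambda_*$. For any path $\gamma$ from $y$ to $x$ we have $G_\lambda(x,y)Q_\lambda(\gamma)\le G_\lambda(x,x)<\infty$. Splitting paths at their first visit to $z$ gives $G_\lambda(x,y)\ge e_\lambda(x,z)G_\lambda(z,y)$, with equality if $z=y$. Dividing by $G_\lambda(y,y)$ yields \eqref{eq:triangle}.

Let $\lambda<\mu<\lambda_*$. With positive probability $\kappa_\mu\ge1$, and then $\kappa_\lambda>1$ because holding times are positive. So there is $R$ such that, with positive probability, the excursions inside $B(0,R)$ have total $Q_\lambda$-weight greater than one. By ergodicity there are a.s.\ infinitely many sites $u$ such that the paths from $u$ to $u$ inside $B(u,R)$ have infinite total weight. If $d=1$, there are infinitely many on both half-lines. Given $x\ne y$, choose such a site with $y\notin B(u,R)$ that can be reached from $x$ without visiting $y$. Consider the paths that follow a fixed route from $x$ to $u$ avoiding $y$, then an arbitrary loop inside $B(u,R)$, and then a fixed self-avoiding route to $y$. They show that $e_\lambda(x,y)=\infty$.
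\end{proof}

From here to the end of Section~\ref{sec:ldp}, Assumption~\ref{ass} is in force. Let $D(x,y)$ be the minimum of $\sum_{i=0}^nw(x_i)$ over the paths $(x_0,\dots,x_n)$ from $x$ to $y$. It is symmetric and satisfies the triangle inequality. Since $w\ge\log2d>1$, a minimizing path $\gamma$ exists, is self-avoiding, and has at most $D(x,y)$ steps. By \eqref{eq:jensen}, $Q_\lambda(\gamma)\ge e^{-\bar\lambda D(x,y)}$. For $\lambda>\lambda_*$, \eqref{eq:triangle} gives $a_\lambda(x,y)\ge-a_\lambda(y,x)$, and hence
\begin{equation}\label{eq:lip}
\begin{gathered}
|a_\lambda(x,y)|\le\bar\lambda D(x,y),\\
|a_\lambda(x,y)-a_\lambda(x',y')|\le\bar\lambda\bigl(D(x,x')+D(y,y')\bigr),\\
|\log G_\lambda(x,y)-\log G_\lambda(x',y')|\le\bar\lambda\bigl(D(x,x')+D(y,y')\bigr).
\end{gathered}
\end{equation}
The last line follows by attaching minimizing paths at both ends.

The next lemma allows us to treat the two cases of Assumption~\ref{ass} together.

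\begin{lemma}\label{lem:shell}
There are finite sets $\Gamma(x)\subset\Z^d$, $x\in\Z^d$, depending measurably and shift covariantly on the environment, such that $\Gamma(x)$ separates $x$ from infinity and
\[
W(x):=\max\Bigl\{D(u,v):u,v\in\bigcup_{|x'-x|\le1}\Gamma(x')\Bigr\}
\]
belongs to $L^{d-1,1}(\P)$.
\end{lemma}

\begin{proof}
Under Assumption~\ref{ass}-(2), take $\Gamma(x)=\{x\}$. Then $W(x)\le\sum_{|x'-x|\le1}w(x')$.

Suppose that Assumption~\ref{ass}-(1) holds. Call $x$ bad if $w(x)>M$ and good otherwise. A \emph{cluster} is a maximal $*$-connected set of bad sites. Any $n$ sites include $n/(\ell+1)^d$ sites at mutual distances greater than $\ell$, so they are all bad with probability at most $\P(w(0)>M)^{n/(\ell+1)^d}$. The number of $*$-connected sets of size $n$ containing a given site is at most $C^n$. We may therefore fix $M$ such that a given site lies in a $*$-connected set of $n$ bad sites with probability at most $4^{-n}$. In particular all clusters are finite.

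For a cluster $A$, let its \emph{filling} $\bar A\supset A$ be the set of sites that $A$ separates from infinity. Let $\partial A$ be the set of sites outside $\bar A$ that are $*$-adjacent to $A$. These sites are good. We use the following fact from \cite[Lemma~2.23]{Kes86}, see also~\cite{Tim13}: for every finite $*$-connected set $A$, the set $\partial A$ is connected.

The filling $\bar A$ is finite and $*$-connected. If $y\notin\bar A$ is $*$-adjacent to $y'\in\bar A$, then a shortest path from $y'$ to $y$ meets $A$, so $y\in\partial A$. Thus $\partial A$ is the outer $*$-boundary of $\bar A$, and it separates $\bar A$ from infinity. Now let $A'$ be another cluster.
\begin{itemize}
\item If $\bar A'$ meets $\partial A$, then it contains $\partial A$, since $\partial A$ is connected and disjoint from $A'$. Hence it strictly contains $\bar A$.
\item If $\bar A'$ does not meet $\partial A$, then, being $*$-connected, it is either contained in $\bar A$ or disjoint from it.
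\end{itemize}
If $0\in\bar A$ and $\#A=n$, then $A$ contains a site $j\be_1$ with $0\le j<n$. The probability that such a cluster exists is at most $n4^{-n}$. So each site lies in finitely many fillings, and these are nested.

Put $\Gamma(x):=\partial A$ if $\bar A$ is the largest filling containing $x$, and $\Gamma(x):=\{x\}$ if there is none. In the first case no filling meets $\partial A$, and every filling that meets $\bar A$ is contained in it. A neighbor $x'$ of $x$ then has either $\Gamma(x')=\Gamma(x)$ or $\Gamma(x')=\{x'\}\subset\Gamma(x)$. It follows that $\bigcup_{|x'-x|\le1}\Gamma(x')$ is always a connected set of good sites. Hence $W(x)\le M\sum_{|x'-x|\le1}\#\Gamma(x')$. This has an exponential tail because $\#\partial A\le3^d\#A$.
\end{proof}

Let $\hat x$ be the lexicographically first point of $\Gamma(x)$, and set $c_0:=\E[W(0)]<\infty$. Every coordinate half-line from $x$ meets $\Gamma(x)$, so
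\begin{equation}\label{eq:hat}
|\hat x-x|_\infty\le W(x).
\end{equation}
Moreover, for any path $\gamma$ from $x$ to $y$,
\begin{equation}\label{eq:chain}
D(u,v)\le\sum_{z\in\gamma}W(z)\qquad\text{for }u\in\Gamma(x),\ v\in\Gamma(y).
\end{equation}
We will repeatedly use that $Y_n/n\to0$ a.s.\ for identically distributed integrable random variables $Y_n$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lyap}]
Fix $x\in\Z^d$. The array $a_\lambda(\widehat{mx},\widehat{nx})$ is stationary and subadditive. By \eqref{eq:lip} and \eqref{eq:chain}, $\E|a_\lambda(\hat0,\widehat{nx})|\le c_0\bar\lambda(n|x|+1)$. The subadditive ergodic theorem shows that
\begin{equation}\label{eq:kingman}
\alpha_\lambda(x):=\lim_{n\to\infty}\frac1n\,a_\lambda(\hat0,\widehat{nx})\quad\text{exists a.s.\ and in }L^1(\P).
\end{equation}
Shifting the environment by a unit vector changes $a_\lambda(\hat0,\widehat{nx})$ by at most $\bar\lambda(W(0)+W(nx))=o(n)$, so the limit is nonrandom. Taking expectations, we find $\alpha_\lambda(kx)=k\alpha_\lambda(x)$ for $k\in\N$, subadditivity, and $|\alpha_\lambda(x)|\le c_0\bar\lambda|x|$. Hence $\alpha_\lambda$ extends to $\Q^d$ by homogeneity, and to a $c_0\bar\lambda$-Lipschitz function on $\R^d$. The variables $D(nx,\widehat{nx})$ are finite and identically distributed, so \eqref{eq:lip} gives the asserted convergence in probability. The function $\lambda\mapsto a_\lambda$ is nondecreasing, and concave by H\"older's inequality. Both properties pass to the limit.

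Suppose that Assumption~\ref{ass}-(1) holds. The probability that some self-avoiding path of $n$ sites from the origin has at least $n/2$ sites with $\theta_1<\delta$ is at most
\[
(4d)^n\,\P(\theta_1(0)<\delta)^{n/(2(\ell+1)^d)}.
\]
This is summable for small $\delta>0$. So a.s., for all large $|y|$, the sum of $\theta_1$ along any path from $0$ to $y$, with the endpoint omitted, is at least $\delta|y|/2$. The same is clear if $\theta_1\ge\delta$ everywhere. It follows that $a_1(0,y)\ge\delta|y|/2$, which proves \eqref{eq:nondeg}.
\end{proof}

By \eqref{eq:lip}, the stationary sequence $\log G_\lambda(\widehat{nx},\widehat{nx})$ has integrable increments. After division by $n$ it converges a.s.\ by Birkhoff's theorem, and the limit is zero by tightness. Thus \eqref{eq:triangle} and \eqref{eq:kingman} give, for $\lambda>\lambda_*$ and $x\in\Z^d$,
\begin{equation}\label{eq:green}
\lim_{n\to\infty}\frac1n\log G_\lambda(0,\widehat{nx})=-\alpha_\lambda(x)\quad\P\text{-a.s.}
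\end{equation}

\begin{remark}\label{rem:nest}
Let $\omega$ and $\sigma$ be i.i.d.\ and independent of each other, and let the walk be nestling, as in~\cite{FK14}. Given $\lambda<0$, choose $\epsilon>0$ with $\P(\theta_\lambda(0)\le-\epsilon)>0$. By \cite[Proposition~8]{Zer98}, there is $R\ge2$ such that $P^0(X_R=0)>e^{-\epsilon R}$ with positive probability. By independence, the loops of length $R$ at the origin then have total $Q_\lambda$-weight greater than one with positive probability. Hence $\lambda_*=0$, and $I$ is the rate function of~\cite{FK14}. Negative values of $\lambda$ are needed in general, because $I(0)=-\lambda_*$.
\end{remark}

\section{Shape theorem}

The aim of this section is to prove Theorem~\ref{thm:shape}. We begin with a discrete form of the Sobolev--Lorentz inequality, arranged so that the ergodic theorem applies to its right-hand side. Put $m:=d-1$.

\begin{lemma}\label{lem:sobolev}
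There is a nonnegative shift covariant field $F$ with $\E[F(0)]<\infty$ such that the following holds $\P$-a.s. If $\Delta\subset\Z^d$ is an $m$-dimensional coordinate cube of side $r\ge1$, then any $x,y\in\Delta$ are joined by a path $\gamma$ with
\[
\sum_{u\in\gamma}W(u)\le Cr^{1-m}\sum_{u\in\Delta}F(u).
\]
\end{lemma}

\begin{proof}
Let $p_k:=\P(W(0)>2^k)$. In the sums below, $k\ge0$ ranges over the indices with $p_k>0$. Define
\[
F(u):=1+\sum_k2^kp_k^{1/m}\bigl(1+p_k^{-1}\1_{\{W(u)>2^k\}}\bigr).
\]
Then $\E[F(0)]=1+2\sum_k2^kp_k^{1/m}$, which is finite by Lemma~\ref{lem:shell}.

For $x,z\in\Delta$, fix a shortest lattice path $\gamma_{x,z}$ from $x$ to $z$ that stays within distance $C$ of the segment $[x,z]$. If $u\ne x$ lies on $\gamma_{x,z}$, then $z$ is within distance $Cr/|u-x|$ of the line through $x$ and $u$. There are at most $Cr^m|u-x|^{1-m}$ such points $z$ in $\Delta$. Therefore
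\begin{equation}\label{eq:riesz}
\frac1{\#\Delta}\sum_{z\in\Delta}\sum_{u\in\gamma_{x,z}}W(u)\le C\sum_{u\in\Delta}\frac{W(u)}{(1+|u-x|)^{m-1}}.
\end{equation}
For any $A\subset\Delta$, splitting the sum at $|u-x|=(\#A)^{1/m}$ shows that $\sum_{u\in A}(1+|u-x|)^{1-m}\le C(\#A)^{1/m}$. Let $A_k:=\{u\in\Delta:W(u)>2^k\}$. Since $W\le1+\sum_k2^k\1_{A_k}$ on $\Delta$, and $s^{1/m}\le1+s$ for $s\ge0$, the right-hand side of \eqref{eq:riesz} is at most
\[
C(\#\Delta)^{1/m}\biggl(1+\sum_k2^kp_k^{1/m}\Bigl(1+\frac{\#A_k}{p_k\#\Delta}\Bigr)\biggr)
=C(\#\Delta)^{1/m-1}\sum_{u\in\Delta}F(u).
\]
Add this bound to the one with $y$ in place of $x$. For some $z$, the concatenation of $\gamma_{x,z}$ with the reversal of $\gamma_{y,z}$ is then the required path.
\end{proof}

\begin{lemma}\label{lem:surface}
The following holds $\P$-a.s. For every $x\in\R^d$ and $\delta>0$ there is $\epsilon\in(0,\delta)$ such that, for all large $t$, there is an integer $r\in[2\epsilon t,3\epsilon t]$ with this property: any two points of
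\[
\Pi_r:=\{y\in\Z^d:|y-[tx]|_\infty=r\}
\]
are joined by a path along which the sum of $W$ is at most $\delta t$.
\end{lemma}

\begin{proof}
We use the multiparameter ergodic theorem in the following form. Almost surely, for every cube $U\subset\R^d$,
\[
t^{-d}\sum_{u\in tU\cap\Z^d}F(u)\to\mathrm{vol}(U)\,\E[F(0)].
\]
This is clear when $F$ is a constant plus a sum of coboundaries of bounded functions, and it extends to $L^1$ by Wiener's maximal inequality; see \cite[Chapter~6]{Kre85}. Consequently, for any $\epsilon>0$ and all large $t$, the sum of $F$ over the disjoint sets $\Pi_r$, $2\epsilon t\le r\le3\epsilon t$, is at most $C(\epsilon t)^d$. One of these sets satisfies $\sum_{u\in\Pi_r}F(u)\le C(\epsilon t)^m$.

Any two of the $2d$ faces of $\Pi_r$ either meet, or both meet a third face. Applying Lemma~\ref{lem:sobolev} on at most three faces, we join any two points of $\Pi_r$ by a path with $\sum W\le C\epsilon t$. It remains to take $\epsilon$ small.
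\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:shape}]
Apply Lemma~\ref{lem:surface} with a small $\delta'>0$ in place of $\delta$, and put $\Sigma_t:=\bigcup_{y\in\Pi_r}\Gamma(y)$. An unbounded path from $tB(x,\epsilon)$ meets $\Pi_r$ at some point $y$, and from then on it meets $\Gamma(y)$. So $\Sigma_t$ separates $tB(x,\epsilon)$ from infinity.

Choose $q\in\Q^d\setminus\{0\}$ with $|q-x|<\epsilon$, and $N\in\N$ with $z:=Nq\in\Z^d$. Join the successive points $jz$, $j\ge\lfloor t/N\rfloor$, by shortest paths. For large $t$ the resulting path starts inside $\Pi_r$, so it meets $\Pi_r$ within distance $|z|$ of some point $jz$. Here $j=j(t)$ is of order $t$, and $|jz-tx|\le4d\epsilon t$. The sum of $W$ over the sites within distance $|z|$ of $jz$ is $o(j)$. Hence \eqref{eq:chain} gives
\[
\max_{u\in\Sigma_t}D(u,\widehat{jz})\le\delta't+o(t).
\]
Together with \eqref{eq:hat}, this shows that $|u-tx|\le(1+4d)\delta't+o(t)$ on $\Sigma_t$. By \eqref{eq:lip}, \eqref{eq:green} and the Lipschitz continuity of $\alpha_\lambda$,
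\[
\max_{u\in\Sigma_t}\bigl|\log G_\lambda(0,u)+t\alpha_\lambda(x)\bigr|\le\bar\lambda(1+4dc_0)\delta't+o(t).
\]
Both bounds are below $\delta t$ if $\delta'$ is small enough. Only countably many $z$ are involved, so the exceptional null set does not depend on $x$ or $\delta$.
\end{proof}

\begin{remark}\label{rem:L}
Apart from \eqref{eq:nondeg}, Assumption~\ref{ass} is used only to obtain $\E[W(0)]<\infty$ and Lemma~\ref{lem:surface}. Suppose instead that $w$ is in the class $\mathcal L$ of~\cite{RASY13}. This means that $w(0)\in L^1(\P)$ and, for every unit vector $e$,
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\max_{|x|\le n}\frac1n\sum_{0\le k\le\epsilon n}w(x+ke)=0\quad\P\text{-a.s.}
\]
Then both facts hold with $\Gamma(x)=\{x\}$, since any two points of $\Pi_r$ are joined by $d$ coordinate segments of length at most $2r$. Theorems~\ref{thm:lyap}--\ref{thm:main} are therefore valid in this case as well.
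\end{remark}

\section{Large deviation estimates}\label{sec:ldp}

We prove the two bounds of Theorem~\ref{thm:main} in turn. By Theorem~\ref{thm:lyap}, $I$ is convex and lower semicontinuous. It is nonnegative because $\alpha_\lambda\ge0$ for $\lambda>0$. Since $I(x)\le1-\lambda_*$ when $c_0|x|\le1$, the origin is an interior point of $\mathcal D_I:=\{I<\infty\}$.

Under \eqref{eq:nondeg}, the bound $I\ge\alpha_1-1$ shows that the level sets are compact. If instead $\alpha_1(x)=0$ for some $x\ne0$, then \eqref{eq:jensen} gives $I(sx)\le-\lambda_*$ for all $s>0$, so that a level set is unbounded.

\subsection{Upper bound}\label{sec:upper}

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:main}]
We work on the event that the conclusion of Theorem~\ref{thm:shape} holds for all rational $\lambda>\lambda_*$. Fix such a $\lambda$, a point $x\in\R^d$ and $\delta>0$, and take $\epsilon$ and $\Sigma_t$ from that theorem. Since $\#\Sigma_t=O(t^d)$,
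\begin{equation}\label{eq:sum}
E^0\Bigl[\sum_{k\ge0}e^{-\lambda S_k}\1_{\{X_k\in\Sigma_t\}}\Bigr]=\sum_{u\in\Sigma_t}G_\lambda(0,u)\le e^{-t(\alpha_\lambda(x)-\delta)+o(t)}.
\end{equation}

First let $\lambda\le0$. Suppose that $Z_t\in tB(x,\epsilon/2)$, and let $n$ satisfy $S_n\le t<S_{n+1}$. Then $X_{n+1}\in tB(x,\epsilon)$ if $t$ is large. By ellipticity the path $X$ is a.s.\ unbounded, so $X_k\in\Sigma_t$ for some $k>n$. For this $k$ we have $S_k>t$, and hence $e^{-\lambda S_k}\ge e^{-\lambda t}$. Thus \eqref{eq:sum} implies
\begin{equation}\label{eq:local}
P^0\bigl(Z_t\in tB(x,\epsilon/2)\bigr)\le e^{-t(\alpha_\lambda(x)-\lambda-\delta)+o(t)}.
\end{equation}

Next let $\lambda>0$ and $\delta<|x|$. One of the half-lines $\pm\{0,\be_1,2\be_1,\dots\}$ avoids $tB(x,\delta)$, and hence avoids $\Sigma_t$. Therefore every path from $0$ to $tB(x,\epsilon)$ meets $\Sigma_t$: otherwise its reversal, followed by that half-line, would contradict the separation property. So \eqref{eq:sum} gives, for all $s\ge0$,
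\begin{equation}\label{eq:hit}
P^0\bigl(Z\text{ visits }tB(x,\epsilon)\text{ by time }s\bigr)\le e^{\lambda s}e^{-t(\alpha_\lambda(x)-\delta)+o(t)}.
\end{equation}
With $s=t$ we get \eqref{eq:local} again. For $\lambda>0$ and $x=0$, \eqref{eq:local} is trivial. Letting $\delta\downarrow0$ and optimizing over rational $\lambda$, we obtain
\[
\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log P^0\bigl(Z_t\in tB(x,\epsilon)\bigr)\le-I(x)\quad\text{for all }x\in\R^d.
\]
A finite covering now yields \eqref{eq:upper} for compact sets.

Finally, assume \eqref{eq:nondeg} and let $c:=\min_{|x|=1}\alpha_1(x)>0$. Take $\lambda=1$ and $\delta=\min(c,1)/2$, and cover the unit sphere by finitely many of the balls $B(x,\epsilon/2)$ with $|x|=1$. Applying \eqref{eq:hit} with $(Rt,t)$ in place of $(t,s)$, we find
\[
\limsup_{t\to\infty}\frac1t\log P^0\bigl(Z\text{ leaves }B(0,Rt)\text{ by time }t\bigr)\le1-\frac{cR}2.
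\]
An exploding walk leaves every ball before its explosion time, so explosion has probability zero. The same estimate is exponential tightness, which extends \eqref{eq:upper} to closed sets.
\end{proof}

\subsection{Lower bound}
We need two lemmas, whose proofs are given at the end of this subsection. Neither depends on the dimension.

\begin{lemma}\label{lem:cramer}
Let $(\mu_j,\rho_j)_{j\ge0}$ be a stationary sequence with invariant $\sigma$-field $\mathcal I$ and $\E[\rho_0]<\infty$, where $\mu_j$ is a random measure on $[0,\rho_j]$ with total mass in $[e^{-\rho_j},1]$. Fix $K>0$ and define, using a regular conditional distribution,
\[
f(\lambda):=\frac1K\,\E\Bigl[-\log\int e^{-\lambda s}\mu_0(ds)\Bigm|\mathcal I\Bigr],\qquad\lambda\in\R.
\]
Then a.s.\ $f$ is finite, concave and nondecreasing. Moreover, for all $0\le a<b$ and $\delta>0$, the convolution $\nu_t$ of the measures $\mu_j$ with $\lfloor at/K\rfloor\le j<\lfloor bt/K\rfloor$ satisfies
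\[
\liminf_{t\to\infty}\frac1t\log\nu_t\bigl(\{s:|s-(b-a)t|<\delta t\}\bigr)\ge-(b-a)\sup_{\lambda\in\R}(f(\lambda)-\lambda).
\]
\end{lemma}

\begin{lemma}\label{lem:minimax}
Let $\lambda'\in\R$. Let $f$ be real valued on $(\lambda',\infty)$ and equal to $-\infty$ on $(-\infty,\lambda')$, and suppose that $f(\lambda)-\lambda\to-\infty$ as $\lambda\to\infty$. If $f_n:\R\to\R$ are concave and nondecreasing, and $f_n(\lambda)\to f(\lambda)$ for all rational $\lambda\ne\lambda'$, then
\[
\limsup_{n\to\infty}\sup_{\lambda\in\R}(f_n(\lambda)-\lambda)\le\sup_{\lambda>\lambda'}(f(\lambda)-\lambda).
\]
\end{lemma}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:main}]
If $x\in\mathcal D_I$ and $0\le s<1$, then $sx$ is an interior point of $\mathcal D_I$, and $I(sx)\le sI(x)+(1-s)I(0)$. Also, $I$ is continuous in the interior of $\mathcal D_I$. It is therefore enough to prove that, for each rational $v\ne0$ in that interior and each $r>0$,
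\begin{equation}\label{eq:goal}
\liminf_{t\to\infty}\frac1t\log P^0\bigl(Z_t\in tB(v,r)\bigr)\ge-I(v)\quad\P\text{-a.s.}
\end{equation}

Let $K,L\in\N$ with $Kv\in\Z^d$. Put $y_j:=\widehat{jKv}$ and $\rho_j:=L+D(y_j,y_{j+1})$, which is integrable by \eqref{eq:chain}. Define
\[
\mu_j(\cdot):=P^{y_j}\bigl(H^Z(y_{j+1})\in\cdot\,,\ H^Z(y_{j+1})\le\rho_j,\ H^X(y_{j+1})\le\rho_j\bigr).
\]
With $D=D(y_j,y_{j+1})$, a minimizing path has at most $D$ steps and $Q_1$-weight at least $e^{-D}$. Travel times greater than $D+1$ contribute at most $e^{-D-1}$ to this weight. Hence $\mu_j$ has mass at least $e^{-D}-e^{-D-1}\ge e^{-\rho_j}$. So Lemma~\ref{lem:cramer} applies, and we may take for $\mathcal I$ the $\sigma$-field $\mathcal I_K$ of events invariant under the shift by $Kv$. Denote the resulting function by $f_{K,L}$.

We first show that, a.s.,
\begin{equation}\label{eq:KL}
\liminf_{t\to\infty}\frac1t\log P^0\bigl(Z_t\in tB(v,r)\bigr)\ge-J_{K,L},\qquad J_{K,L}:=\sup_{\lambda\in\R}(f_{K,L}(\lambda)-\lambda).
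\end{equation}
Take $\eta\in(0,1)$ with $\eta|v|<r$, and set $N:=\lfloor(1-\eta)t/K\rfloor$ and $N':=\lfloor(1+\eta)t/K\rfloor$. Let $T_0:=H^Z(y_0)$, and let $T_{j+1}$ be the first time from $T_j$ on at which the walk is at $y_{j+1}$. Fix $t_0$ with $P^0(T_0\le t_0)>0$. Consider the event on which
\begin{itemize}
\item $T_0\le t_0$;
\item for each $j<N'$, the passage from $y_j$ to $y_{j+1}$ takes at most $\rho_j$ steps and at most $\rho_j$ units of time;
\item $|T_N-T_0-(1-\eta)t|<\eta t/4$ and $|T_{N'}-T_N-2\eta t|<\eta t/4$.
\end{itemize}
By the strong Markov property and two applications of Lemma~\ref{lem:cramer}, this event has probability at least $\exp\{-(1+\eta)tJ_{K,L}-o(t)\}$. On it we have $T_N<t<T_{N'}$ for large $t$, so $|Z_t-y_j|\le\rho_j$ for some $j\in[N,N')$. Both $\rho_j$ and $|y_j-jKv|$ are $o(j)$, the latter by \eqref{eq:hat}. Hence $Z_t\in tB(v,r)$ for large $t$. Letting $\eta\downarrow0$ proves \eqref{eq:KL}.

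Next we remove the truncation. By monotone convergence, for every $\lambda\in\R$,
\[
f_{K,L}(\lambda)\downarrow\frac1K\,\E[a_\lambda(y_0,y_1)\mid\mathcal I_K]\quad\text{a.s.\ as }L\to\infty.
\]
If $\lambda>\lambda_*$, the right-hand side tends to $\alpha_\lambda(v)$ in $L^1(\P)$ as $K\to\infty$, by \eqref{eq:kingman}. If $\lambda<\lambda_*$, it equals $-\infty$ a.s. Indeed, $a_\lambda(y_0,y_1)=-\infty$ on $\{y_0\ne y_1\}$ by Lemma~\ref{lem:basic}, and this event has positive conditional probability because $y_j/j\to Kv\ne0$. By a diagonal argument there are deterministic $K_n,L_n$ such that a.s., for all rational $\lambda\ne\lambda_*$,
\[
f_{K_n,L_n}(\lambda)\to
\begin{cases}\alpha_\lambda(v),&\lambda>\lambda_*,\\-\infty,&\lambda<\lambda_*.\end{cases}
\]
Since $I(sv)<\infty$ for some $s>1$, we have $\alpha_\lambda(v)-\lambda\le(I(sv)+\lambda)/s-\lambda\to-\infty$ as $\lambda\to\infty$. Lemma~\ref{lem:minimax} now gives $\limsup_nJ_{K_n,L_n}\le I(v)$. With \eqref{eq:KL}, this proves \eqref{eq:goal}.
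\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:cramer}]
The function $\lambda\mapsto-\log\int e^{-\lambda s}\mu_j(ds)$ is smooth and concave. It is bounded by $(1+|\lambda|)\rho_j$ in absolute value, and its derivative lies in $[0,\rho_j]$. Hence $f$ is a.s.\ finite, concave, nondecreasing and, by dominated convergence, differentiable. Birkhoff's theorem gives
\[
\lim_{t\to\infty}\frac1t\log\int e^{-\lambda s}\nu_t(ds)=-(b-a)f(\lambda)
\]
a.s.\ for all rational $\lambda$ and all $a<b$, and then for all real $\lambda$ by concavity. Under the normalization of $\nu_t$, the variable $s/t$ thus has the limiting logarithmic moment generating function $\zeta\mapsto(b-a)(f(0)-f(-\zeta))$, which is finite and differentiable on $\R$. By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98}, it satisfies an LDP whose rate at the point $b-a$ is
\[
(b-a)\Bigl(\sup_{\lambda\in\R}(f(\lambda)-\lambda)-f(0)\Bigr).
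\]
The claim follows on multiplying by the total mass of $\nu_t$, which is $e^{-t(b-a)f(0)+o(t)}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:minimax}]
Write $h(\lambda)=f(\lambda)-\lambda$ and $h_n(\lambda)=f_n(\lambda)-\lambda$. Choose rationals $\lambda_-<\lambda'<\lambda_0<\lambda_+$ with $h(\lambda_+)<h(\lambda_0)$. For large $n$ we have $h_n(\lambda_\pm)<h_n(\lambda_0)$, so by concavity $h_n$ attains its supremum in $[\lambda_-,\lambda_+]$. Given $\epsilon>0$, take a finite set $\Lambda\subset\Q\setminus\{\lambda'\}$ that meets $[\lambda,\lambda+\epsilon]$ for every $\lambda\in[\lambda_-,\lambda_+]$. Since $f_n$ is nondecreasing, $\sup h_n\le\max_\Lambda h_n+\epsilon$. Let $n\to\infty$ and then $\epsilon\downarrow0$.
\end{proof}

\section{The one-dimensional case}

In this section $d=1$. With no moment condition, one or both directions may have infinite cost. Let
\[
\mathcal E:=\{e\in\{-1,1\}:\E[a_1(0,e)]<\infty\}.
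\]
For $e\in\mathcal E$ and $v>0$, put $\alpha_\lambda(ve):=v\,\E[a_\lambda(0,e)]$, which lies in $[-\infty,\infty)$ by \eqref{eq:jensen}. Set
\[
\lambda_\circ:=\inf\{\lambda:\alpha_\lambda(e)>-\infty\text{ for all }e\in\mathcal E\}
\]
if $\mathcal E\ne\emptyset$, and $\lambda_\circ:=0$ otherwise. By Lemma~\ref{lem:basic}, $\lambda_*\le\lambda_\circ\le0$. If $\mathcal E=\{-1,1\}$, then $\lambda_\circ=\lambda_*$, because $a_\lambda(0,e)\ge-a_\lambda(e,0)\ge-\bar\lambda a_1(e,0)$ for $\lambda>\lambda_*$. In all cases $\alpha_\lambda(e)=-\infty$ for $e\in\mathcal E$ and $\lambda<\lambda_\circ$. Define
\begin{equation}\label{eq:I1}
I(x):=\begin{cases}
-\lambda_\circ,&x=0,\\
\sup_{\lambda>\lambda_\circ}(\alpha_\lambda(x)-\lambda),&x\ne0,\ \operatorname{sgn}x\in\mathcal E,\\
\infty,&\text{otherwise}.
\end{cases}
\end{equation}
This function is convex and lower semicontinuous. When $\mathcal E=\{-1,1\}$, convexity follows from $\alpha_\lambda(1)+\alpha_\lambda(-1)\ge0$. The level sets are compact since $a_1(0,e)\ge\theta_1(0)>0$.

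\begin{proof}[\bf Proof of Theorem~\ref{thm:one}]
By the strong Markov property, $a_\lambda$ is additive along monotone sequences of sites. Let $a\ne b$ and $e=\operatorname{sgn}(b-a)$. Birkhoff's theorem gives, a.s.\ and for any way of rounding,
\begin{equation}\label{eq:birk}
\lim_{t\to\infty}\frac1t\,a_\lambda([at],[bt])=|b-a|\,\E[a_\lambda(0,e)]
\end{equation}
when $e\in\mathcal E$ and $\lambda>\lambda_\circ$. By truncation this also holds when $e\notin\mathcal E$ and $\lambda=1$. Hence
\begin{equation}\label{eq:cross}
\limsup_{t\to\infty}\frac1t\log P^{[at]}\bigl(H^Z([bt])\le st\bigr)\le s-|b-a|\,\E[a_1(0,e)].
\end{equation}
This rules out explosion and gives exponential tightness. It also proves the upper bound near every $x\ne0$ with $\operatorname{sgn}x\notin\mathcal E$, and the whole theorem if $\mathcal E=\emptyset$.

\emph{Upper bound when $\mathcal E=\{-1,1\}$.} Let $\lambda>\lambda_*$, and choose $M$ with $\P(G_\lambda(0,0)\le M)>0$. By the ergodic theorem, for large $t$ there are sites $u_\pm$ with $\epsilon t<\pm(u_\pm-tx)<2\epsilon t$ and $1\le G_\lambda(u_\pm,u_\pm)\le M$. By \eqref{eq:triangle} and \eqref{eq:birk}, the conclusion of Theorem~\ref{thm:shape} holds with $\Sigma_t=\{u_-,u_+\}$ and $\epsilon$ small. The argument of Subsection~\ref{sec:upper} then applies.

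\emph{Upper bound when $\mathcal E=\{1\}$.} The case $\mathcal E=\{-1\}$ is symmetric. We first check that the walk a.s.\ visits every positive site. Define $\pi$ by $\pi(0)=1$ and $\pi(x)\omega(x,1)=\pi(x+1)\omega(x+1,-1)$. Reversing paths shows that $\pi(x)e^{\theta_1(x)}G_1(x,y)$ is symmetric in $x$ and $y$. By \eqref{eq:triangle}, the sequence
\[
\log\pi(-n)-a_1(-n,0)+a_1(0,-n)
\]
is therefore tight. By \eqref{eq:birk}, $\pi(-n)\to0$ in probability, and hence a.s.\ along a subsequence. So $\sum_n(\pi(-n)\omega(-n,1))^{-1}=\infty$. This is the classical condition for a birth and death chain to hit every site to the right of its starting point.

Now let $x\ge0$. If $\lambda>0$ and $0<\epsilon<x$, then
\[
P^0\bigl(Z_t\in tB(x,\epsilon)\bigr)\le e^{\lambda t}e_\lambda(0,[(x-\epsilon)t]).
\]
If $\lambda_\circ<\lambda\le0$, put $y=[(x+2\epsilon)t]$. On $\{Z_t\in tB(x,\epsilon)\}$, either $t<H^Z(y)<\infty$, or the walk moves from $y$ back to $[(x+\epsilon)t]$ within time $t$. The first event has probability at most $e^{\lambda t}e_\lambda(0,y)$. The second is superexponentially unlikely by \eqref{eq:cross}. Using \eqref{eq:birk}, letting $\epsilon\downarrow0$ and optimizing over $\lambda$, we obtain the upper bound near $x$.

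\emph{Lower bound.} For $e\in\mathcal E$, the convex function $s\mapsto I(se)$ on $[0,\infty)$ is finite near $0$. By convexity and symmetry, it suffices to prove \eqref{eq:goal} when $1\in\mathcal E$, $v>0$ is rational, and $I(sv)<\infty$ for some $s>1$.

For $L\ge1$, let $\rho_j:=L+a_1(j,j+1)$, and let $\mu_j$ be the law of $H^Z(j+1)$ under $P^j$, restricted to $[0,\rho_j]$. As before, its mass is at least $e^{-\rho_j}$. Apply Lemma~\ref{lem:cramer} with $K=1/v$. The $\sigma$-field $\mathcal I$ is now trivial, and $f(\lambda)$ decreases to $\alpha_\lambda(v)$ as $L\to\infty$. By Lemma~\ref{lem:minimax} with $\lambda'=\lambda_\circ$, for every $\eta\in(0,1/2)$,
\[
\liminf_{t\to\infty}\frac1t\log P^0\bigl((1-2\eta)t<H^Z(\lfloor(1-\eta)vt\rfloor)<t\bigr)\ge-(1-\eta)I(v).
\]
If $\eta$ is small, \eqref{eq:cross} shows that the walk started at $\lfloor(1-\eta)vt\rfloor$ stays in $tB(v,r)$ up to time $2\eta t$ with probability tending to one. The strong Markov property gives \eqref{eq:goal}.
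\end{proof}

\section{Optimality of the moment condition}

We now prove Theorem~\ref{thm:sharp}. The environment will contain long thin channels, on a sparse sequence of scales, in which the walk moves unusually fast. The failure of the Lorentz condition is what allows us to wall these channels off, so that they are of no use on the intermediate scales. Put
\[
m:=d-1,\qquad M:=\log(40d),\qquad\beta(s):=\mathrm{Prob}(\xi>2Ms)^{1/m},
\]
so that $\int_0^\infty\beta(s)\,ds=\infty$.

\begin{lemma}\label{lem:V}
There are integers $N_k\to\infty$ and a stationary ergodic field $V:\Z^d\to[0,\infty)$ with the following properties, where $g(x):=\max_{|e|=1}|V(x+e)-V(x)|$.
\begin{enumerate}
\item $\P(g(0)>1+s)\le\beta(s)^m$ for all $s\ge0$.
\item Almost surely, for all large $k$, we have $V(x)\le N_k$ whenever $|x|\le kN_k+1$.
\item For every $\delta>0$, a.s.\ the following holds for infinitely many $k$. With $n=\lfloor N_k/4\rfloor$, there are a path $(x_0,\dots,x_n)$ from the origin and an index $n'$ such that
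\[
\sum_{i<n'}(1+g(x_i))\le\delta n,
\]
and such that for $n'\le i<n$ and $|e|=1$,
\[
x_{i+1}=x_i+\be_1,\qquad V(x_i+e)-V(x_i)=e\cdot\be_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$, let $\kappa(u)$ be the length of the interval $\{s>0:\beta(s)>100u\}$. This function is finite, nonincreasing and not integrable at $0$. Moreover, $\kappa(u)>s$ implies $u<\beta(s)/100$. Choose inductively $0<a_k<b_k\le4^{-k}/10$ with $b_{k+1}\le a_k/2$ and $\int_{a_k}^{b_k}\kappa=1$. Put
\[
\phi_k(u):=\int_u^\infty\kappa(u')\1_{[a_k,b_k]}(u')\,du'.
\]
Thus $\phi_k$ is nonincreasing, equals $1$ on $[0,a_k]$, and vanishes on $[b_k,\infty)$. Choose primes $N_k$ with $N_k\ge2/a_k$ and $N_k\ge4^kp_k^2$, where $p_k:=N_1\cdots N_{k-1}$. Let $U_k$ be independent and uniform on $\{0,\dots,N_k-1\}^d$. Writing $\|\cdot\|$ for the distance to $\Z$, and $x^{(i)}$ for the $i$-th coordinate of $x$, define
\[
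\psi_k(x):=\sum_{i=2}^d\biggl\|\frac{x^{(i)}-U_k^{(i)}}{N_k}\biggr\|,\qquad
V_k(x):=N_k\biggl\|\frac{x^{(1)}+U_k^{(1)}}{N_k}\biggr\|\,\phi_k(\psi_k(x)),
\]
and $V:=\sup_kV_k$. Let $g_k$ be defined from $V_k$ as $g$ is from $V$, so that $g\le\sup_kg_k$. The shifts act on $(U_k)_k$ by rotations of the compact group $\prod_k(\Z/N_k\Z)^d$. The orbits are dense by the Chinese remainder theorem, so $V$ is stationary and ergodic. Note that
\begin{equation}\label{eq:tube}
\P(\psi_k(0)\le u)\le(3u)^m\quad\text{for }u\ge1/N_k.
\end{equation}

\emph{Proof of (2).} By \eqref{eq:tube} and the Borel--Cantelli lemma, $\psi_j(0)>3\cdot4^{-j}$ for all large $j$. For $j>k$ we have $b_j+(kN_k+1)/N_j\le3\cdot4^{-j}$. Hence, for large $k$, all $V_j$ with $j>k$ vanish on $\{|x|\le kN_k+1\}$. Since $V_j\le N_j/2$, this proves (2), and also that $V$ is finite.

\emph{Proof of (1).} The increments of $V_k$ in the directions $\pm\be_1$ are at most one. So if $g_k(0)>1+s$, there is $u\in[a_k,b_k]$ with $|u-\psi_k(0)|\le1/N_k$ and $\kappa(u)>s$. This forces
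\[
a_k<\beta(s)/100\quad\text{and}\quad\psi_k(0)\le2\min\{b_k,\beta(s)/100\}.
\]
Let $k_0$ be the first index with $a_k<\beta(s)/100$. Then $b_{k_0+i}\le2^{-i}\beta(s)/100$ for $i\ge1$, and \eqref{eq:tube} gives
\[
\P(g(0)>1+s)\le\sum_{i\ge0}\Bigl(\frac{6\cdot2^{-i}\beta(s)}{100}\Bigr)^m\le\beta(s)^m.
\]

\emph{Proof of (3).} Given $k$ and $i\ge2$, call an integer $l$ \emph{$i$-free} if $\|(l-U_j^{(i)})/N_j\|>2b_j$ for all $j<k$. The $i$-free integers form a $p_k$-periodic set of density at least $1-5\sum_jb_j\ge1/2$. If $x^{(i)}$ is $i$-free for some $i$, then every $V_j$ with $j<k$ vanishes at $x$ and at its neighbors.

Let $\eta>0$ be small. Put $r_k:=\eta N_k/k$ if $d=2$, and $r_k:=\eta N_k$ if $d\ge3$. Let $A_k$ be the event that
\[
1\le U_k^{(1)}\le\eta N_k,\qquad r_k/2\le U_k^{(i)}\le r_k\ \ (i\ge2),\qquad U_k^{(2)}\text{ is $2$-free}.
\]
Since $p_k=o(r_k)$, the conditional probability of $A_k$ given $U_1,\dots,U_{k-1}$ is at least $c(\eta)/k$ for large $k$, with $c(\eta)>0$. By L\'evy's extension of the Borel--Cantelli lemma, infinitely many $A_k$ occur. Take such a $k$, and take it large. As in the proof of (2), the scales $j>k$ can then be ignored.

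Let $y:=(0,U_k^{(2)},\dots,U_k^{(d)})$. We choose a shortest path $\gamma$ from $0$ to $y$ as follows. For $d=2$ there is only one. For $d\ge3$, move in direction $\be_3$ until the third coordinate is $3$-free, which takes at most $p_k$ steps. Then move in direction $\be_2$ until the second coordinate equals $y^{(2)}$, and then proceed to $y$. The number of sites of $\gamma$ satisfies $\#\gamma\le d\eta N_k$.

Along $\gamma$ the first coordinate is $0$, and $N_k\psi_k$ decreases by one at each step. Since $\phi_k$ has total variation one,
\[
\sum_{x\in\gamma}g_k(x)\le\#\gamma+2U_k^{(1)}\le(d+2)\eta N_k.
\]
It remains to bound the contribution of the scales $j<k$. For $d\ge3$ they contribute only at the first $p_k$ sites, and in total at most $p_kN_{k-1}=o(N_k)$. For $d=2$, the variation of $V_j$ over one period of the line $\{x^{(1)}=0\}$ is at most $N_j$. Hence $\sum_{x\in\gamma}g_j(x)\le3\#\gamma+2N_j$, and the sum over $j<k$ is at most $3k(r_k+1)+2kN_{k-1}\le4\eta N_k$. In both cases $\sum_{x\in\gamma}(1+g(x))\le(2d+6)\eta N_k$, which is at most $\delta n$ if $\eta$ is small.

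Now extend $\gamma$ by steps $\be_1$ until it has $n$ steps, and let $n':=|y|$. At each site $x$ of this extension, $x^{(2)}$ is $2$-free, $\psi_k(x)=0$, and $1\le x^{(1)}+U_k^{(1)}\le N_k/2-1$. So $V(x')=(x')^{(1)}+U_k^{(1)}$ whenever $|x'-x|\le1$. This proves (3).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
If \eqref{eq:upper} and \eqref{eq:lower} held with some $I$, then for every compact set $A$ contained in an open set $B$ we would have
\begin{equation}\label{eq:contra}
\limsup_{t\to\infty}\frac1t\log P^0(Z_t\in tA)\le\liminf_{t\to\infty}\frac1t\log P^0(Z_t\in tB).
\end{equation}
We give two environments that violate \eqref{eq:contra}. In both we use Lemma~\ref{lem:V}-(3) with $\delta\le1/20$, so that the endpoint of the path satisfies $x_n\cdot\be_1\ge0.9n$.

\emph{Unit holding times.} Let $\sigma_x=\delta_1$, and let $\omega(x,e)$ be proportional to $e^{MV(x+e)}$. Then $w\le1+\log2d+2Mg$, and the tail bound follows from Lemma~\ref{lem:V}-(1). For $n'\le i<n$ we have
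\[
\omega(x_i,\be_1)\ge(1+2de^{-M})^{-1}\ge e^{-1/20}.
\]
If $\delta$ is small, the walk therefore follows the whole path with probability at least $e^{-n/10}$. So the left-hand side of \eqref{eq:contra} is at least $-0.1$ for $A=\{x:|x|\le1,\ x\cdot\be_1\ge0.9\}$.

On the other hand, $X$ is reversible with respect to $\pi(x)=\sum_{|e|=1}e^{M(V(x)+V(x+e))}$. The Carne--Varopoulos bound~\cite{Car85} states that
\[
P^0(X_t=x)\le2\sqrt{\pi(x)/\pi(0)}\;e^{-|x|^2/(2t)},\qquad t\in\N.
\]
For $t=kN_k$, Lemma~\ref{lem:V}-(2) gives $\max_{|x|\le t}\log(\pi(x)/\pi(0))=o(t)$. So the right-hand side of \eqref{eq:contra} is at most $-0.32$ for $B=\{x:x\cdot\be_1>0.8\}$.

\emph{Simple random walk steps.} Let $\omega\equiv1/(2d)$ and $h(x):=x\cdot\be_1-V(x)$. Let $\sigma_x$ be the point mass at
\[
\tau(x):=\tfrac14+\max_{|e|=1}|h(x+e)-h(x)|.
\]
Then $w\le\log2d+5/4+g$, which gives the tail bound. Since $\tau(x_i)=1/4$ for $n'\le i<n$, following the path takes a time $t\in[n/4,\,0.3n]$. This happens with probability $(2d)^{-n}\ge(2d)^{-4t}$. So the left-hand side of \eqref{eq:contra} is finite for $A=\{x:|x|\le4,\ x\cdot\be_1\ge3\}$.

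On the other hand, $h(Z_t)-h(0)\le t$ and $|Z_t|\le4t$ for all $t$. For $t=kN_k/4$ with $k$ large, Lemma~\ref{lem:V}-(2) yields $Z_t\cdot\be_1\le t+N_k\le2t$. So the right-hand side of \eqref{eq:contra} equals $-\infty$ for $B=\{x:x\cdot\be_1>2\}$.
\end{proof}

\end{document}
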